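# Cahn–Hilliard equations with arbitrary monotone viscosities and dynamic boundary conditions: existence, uniqueness and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Cahn–Hilliard system with dynamic boundary conditions in which four maximal monotone graphs act on the order parameter and on its rate. We prove that finite-energy data generate a global variational solution for every choice of the graphs. If the two viscosity graphs are everywhere defined, each such solution satisfies the system pointwise, with no growth or domination hypothesis. Uniqueness holds for strongly monotone viscosities and potentials of logarithmic type. It fails for the double obstacle potential, even among smooth solutions.

## 1 Introduction

The Cahn–Hilliard model of phase separation [7], with a nonlinear viscosity in the spirit of Gurtin [11], reads

$$\partial_tu-\Delta\mu=0,\qquad \mu\in\alpha(\partial_tu)-\Delta u+\beta(u)+\pi(u)-g\qquad\text{in }Q:=(0,T)\times\Omega. \tag{1.1}$$

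Here $u$ is the order parameter, $\mu$ is the chemical potential, and $\beta+\pi$ is the derivative of a double-well potential. To describe the interaction with the wall $\Gamma=\partial\Omega$, we impose on $\Sigma:=(0,T)\times\Gamma$

$$\partial_{\bf n}\mu=0,\qquad v=u_{|\Gamma},\qquad \alpha_\Gamma(\partial_tv)+\partial_{\bf n}u-\varepsilon\Delta_\Gamma v+\beta_\Gamma(v)+\pi_\Gamma(v)\ni g_\Gamma, \tag{1.2}$$

and we prescribe $u(0)=u_0$. The graphs $\alpha,\alpha_\Gamma,\beta,\beta_\Gamma$ are maximal monotone, and $\pi,\pi_\Gamma$ are Lipschitz.

For linear viscosities, singular potentials were treated in [9] when $\beta_\Gamma$ dominates $\beta$. Miranville and Zelik [14] showed that otherwise the boundary condition can fail, and replaced it by a variational inequality. Nonlinear viscosities under classical boundary conditions were studied in [3, 13]. The abstract theory of [10] needs linear growth of the viscosity, and its extension [1] needs conditions of $\Delta_2$ type.

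Problem (1.1)–(1.2) was analysed by Scarpa [19], always with $\alpha_\Gamma$ coercive and $\beta$ dominated by $\beta_\Gamma$. His first two existence theorems require $\alpha$ and $\alpha_\Gamma$ to grow at most linearly. The third requires polynomial growth of $\beta$ and $\beta_\Gamma$ and gives the viscous inclusions in a dual space. The last two also need compatible $H^2$ initial data. Uniqueness is proved there for potentials in $C^{2,1}_{loc}(\mathbb R)$.

Bonetti, Colli, Scarpa and Tomassetti [4] later removed the growth conditions for the boundary conditions $\mu=\partial_{\bf n}u=0$. They assume a strongly monotone viscosity, a $C^2$ potential whose derivative blows up at the ends of its domain, a bounded source that is differentiable in time, and an $H^2$ datum separated from the singularities.

We ask whether (1.1)–(1.2) is well posed for four arbitrary graphs. We prove that existence holds, in a variational sense, and that uniqueness does not. We also give conditions under which the solution is pointwise, and conditions under which it is unique.

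The existence proof uses minimizing movements and De Giorgi's energy-dissipation principle (see [2, 12], and [17] for recent developments). The slope is defined by difference quotients, as in the unilateral problem of [15]. Its semicontinuity is obtained by a variant of the recovery sequences of [20]. The $L^1$ theory of the multipliers uses ideas of Rockafellar [18] and of Brezis and Strauss [6]. Deriving uniqueness from separation follows [4], but our comparison argument applies to every finite-energy solution. The non-uniqueness example in [16, §3] uses a viscosity that degenerates at zero. Ours has strongly monotone viscosities and may have a convex energy.

Section 2 states the results and Section 3 introduces the time discretization. Sections 4 and 5 prove the two existence theorems, Section 6 proves uniqueness, and Section 7 contains the counterexamples.

## 2 Setting, assumptions and main results

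Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a smooth bounded domain, and fix $T,\varepsilon>0$. Put $H=L^2(\Omega)$ and $V=H^1(\Omega)$, and let $y_\Omega$ be the mean of $y$ over $\Omega$. We write $\mathcal N$ for the inverse of the Neumann operator $-\Delta$ on elements of zero mean, and $\|y\|_*=\|\nabla\mathcal Ny\|_H$. The truncation at levels $\pm k$ is $T_k$, and $\mathcal I_D$ is the indicator function of a convex set $D$.

Let $\mathfrak m$ be the sum of Lebesgue measure on $\Omega$ and surface measure on $\Gamma$. Set $\mathcal L^p=L^p(\overline\Omega,\mathfrak m)$ and $\mathcal H=\mathcal L^2$, with norm $\|\cdot\|$, and write $(f,y)=\int fy\,d\mathfrak m$. Define

$$\mathcal V=\{w\in V: w_{|\Gamma}\in H^1(\Gamma)\},\qquad \mathcal V_0=\{w\in\mathcal V:w_\Omega=0\},\qquad\mathcal Y=\mathcal V\cap\mathcal L^\infty,$$

$$a(w,y)=\int_\Omega\nabla w\cdot\nabla y+\varepsilon\int_\Gamma\nabla_\Gamma w\cdot\nabla_\Gamma y,\qquad[w]^2=a(w,w).$$

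Elements of $\mathcal V$ are regarded as functions on $\overline\Omega$ through their traces. The embedding $\mathcal V\subset\mathcal H$ is compact, and an element of $\mathcal V$ vanishing in $\Omega$ has zero trace. The Poincaré and Ehrling inequalities therefore give, for every $\delta>0$,

$$\|y\|_{\mathcal V}\le C[y],\qquad\|y\|^2\le\delta[y]^2+C_\delta\|y\|_*^2\qquad\forall y\in\mathcal V_0. \tag{2.1}$$

The graphs $\alpha,\alpha_\Gamma,\beta,\beta_\Gamma$ are the subdifferentials of convex, lower semicontinuous functions $\widehat\alpha,\widehat\alpha_\Gamma,\widehat\beta,\widehat\beta_\Gamma:\mathbb R\to[0,+\infty]$ vanishing at $0$. The functions $\pi,\pi_\Gamma$ are $L$-Lipschitz and vanish at $0$. A bold symbol denotes the bulk nonlinearity in $\Omega$ and the boundary one on $\Gamma$. We set

$$A(y)=\int\widehat{\boldsymbol\alpha}(y)\,d\mathfrak m,\qquad J(w)=\int\widehat{\boldsymbol\beta}(w)\,d\mathfrak m,\qquad E(w)=\tfrac12[w]^2+J(w),$$

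$$E'(w;y)=\inf_{h>0}\frac{E(w+hy)-E(w)}h .$$

The function $E'(w;\cdot)$ is convex and positively homogeneous.

Throughout the paper we assume

$$u_0\in\mathcal V,\qquad J(u_0)<\infty,\qquad G:=(g,g_\Gamma)\in L^2(0,T;\mathcal H),$$

and we put $m_0=(u_0)_\Omega$. We also assume **one** of the following:

- **(H1)** There are $a_1,a_2>0$ with $rs\ge a_1r^2-a_2$ whenever $s\in\alpha(r)$ or $s\in\alpha_\Gamma(r)$.
- **(H2)** $G\in H^1(0,T;\mathcal V^*)$.

The hypotheses of each existence theorem in [19] imply (H1) or (H2). Under (H1), $A(y)\ge c\|y\|^2-C$ for some $c>0$.

**Definition 2.1.** A *variational solution* is a function

$$u\in C([0,T];\mathcal V)\cap H^1(0,T;V^*)\cap H^1_{loc}((0,T];\mathcal H),\qquad u(0)=u_0,\quad u_\Omega\equiv m_0,$$

with the following properties. The energy $E(u)$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$, with derivative $\dot E$. The rate $z:=\partial_tu$ satisfies $A(z)\in L^1(0,T)$. Finally, with $F_0:=G-\boldsymbol\pi(u)-(\mathcal Nz)1_\Omega$, for almost every $t$,

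$$A(z)+\dot E-(F_0,z)\le A(y)+E'(u;y)-(F_0,y)\qquad\forall y\in\mathcal V_0\text{ with }A(y)<\infty. \tag{2.2}$$

Any solution of (1.1)–(1.2) with square-integrable terms is variational. Indeed, $\dot E$ is then given by the chain rule [5, Lemme 3.3], and (2.2) is the sum of the subgradient inequalities for $A$ and $E$.

Choosing $y=0$ in (2.2) shows that

$$\kappa:=(F_0,z)-A(z)-\dot E\ge0 .$$

Write $y_h=(u(t+h)-u(t))/h$ and $\dot E_h=(E(u(t+h))-E(u(t)))/h$. By Jensen's inequality, for almost every $t$, as $h\searrow0$,

$$y_h\to z\text{ in }\mathcal H,\qquad\limsup A(y_h)\le A(z),\qquad E'(u;y_h)\le\dot E_h\to\dot E. \tag{2.3}$$

We call $t$ *regular* if (2.2) and (2.3) hold at $t$.

The first result puts no further condition on the graphs or on the data.

**Theorem 2.2.** *A variational solution exists. Under (H2), there is one such that $t^{1/2}\partial_tu\in L^2(0,T;\mathcal V)$ and $t\kappa\in L^\infty(0,T)$.*

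Thus (H2) allows any four graphs, including obstacles and one-sided constraints on the rates, and neither viscosity has to be coercive.

The second result recovers the pointwise formulation. A trace inherits the constraints satisfied in the bulk, so the relevant boundary graph is

$$\widetilde\beta_\Gamma:=\partial\big(\widehat\beta_\Gamma+\mathcal I_{\overline{D(\beta)}}\big).$$

It equals $\beta_\Gamma$ whenever $D(\beta_\Gamma)\subseteq\overline{D(\beta)}$, and in particular under the domination hypothesis of [19]. The example in [14] shows that some such correction is needed in general.

**Theorem 2.3.** *Assume $D(\alpha)=D(\alpha_\Gamma)=\mathbb R$ and*

$$m_0\in\operatorname{Int}\big(D(\beta)\cap D(\beta_\Gamma)\big). \tag{2.4}$$

*Let $u$ be any variational solution. Then $\Delta u\in L^1(Q)$ and $\partial_{\bf n}u,\Delta_\Gamma v\in L^1(\Sigma)$. Moreover, there are $\mu\in L^1(0,T;V)$, $\eta,\xi\in L^1(Q)$ and $\eta_\Gamma,\xi_\Gamma\in L^1(\Sigma)$ such that $\mu(t)\in H^2(\Omega)$ for almost every $t$ and, almost everywhere,*

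$$\eta\in\alpha(\partial_tu),\qquad\xi\in\beta(u),\qquad\eta_\Gamma\in\alpha_\Gamma(\partial_tv),\qquad\xi_\Gamma\in\widetilde\beta_\Gamma(v),$$

$$\partial_tu=\Delta\mu,\qquad\mu=\eta-\Delta u+\xi+\pi(u)-g,$$

$$\partial_{\bf n}\mu=0,\qquad\eta_\Gamma+\partial_{\bf n}u-\varepsilon\Delta_\Gamma v+\xi_\Gamma+\pi_\Gamma(v)=g_\Gamma .$$

The normal derivative of $u$ is defined by Green's formula with test functions in $\mathcal Y$. The theorem covers, for instance, exponential viscosities combined with logarithmic or obstacle potentials.

We turn to uniqueness.

**Theorem 2.4.** *Let $\alpha,\alpha_\Gamma$ be strongly monotone, with $0\in\operatorname{Int}(D(\alpha)\cap D(\alpha_\Gamma))$. Let $\beta,\beta_\Gamma$ be locally Lipschitz functions whose common domain is a bounded open interval $I$. Assume that $G$ is bounded and satisfies (H2), and that $u_0$ takes values in a compact subset of $I$. Then the variational solution is unique, and it takes values in a compact subset of $I$.*

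The last result shows that neither the hypothesis on $\beta$ in Theorem 2.4 nor the hypothesis on $D(\alpha)$ in Theorem 2.3 can be omitted.

**Theorem 2.5.**

*(a) Let $\alpha=\mathrm{Id}+\operatorname{sign}$, $\beta=\partial\mathcal I_{[-1,1]}$, $u_0=0$ and $g_\Gamma=0$, with $\alpha_\Gamma,\beta_\Gamma,\pi,\pi_\Gamma$ arbitrary. There is $g\in L^\infty(Q)\cap H^1(0,T;H)$ for which (1.1)–(1.2) has two different solutions $u\in C^\infty(\overline Q)$, both with bounded chemical potential and bounded selections.*

*(b) Let $T=1/4$, $\alpha=\mathrm{Id}+\partial\mathcal I_{[-1,1]}$, $\alpha_\Gamma=\mathrm{Id}$, $\beta(r)=\beta_\Gamma(r)=\ln\frac{1+r}{1-r}$ and $\pi=\pi_\Gamma=0$. There are data as in Theorem 2.4 whose solution has $\Delta u(t)\notin L^1(\Omega)$ for every $t$.*

**Remark 2.6.** The selections in Theorem 2.3 are only shown to be integrable. Under their stronger hypotheses, [4] and the first two theorems of [19] obtain square-integrable ones. When the rates are constrained, we do not decide whether smoother initial data yield pointwise solutions of (1.1)–(1.2).

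## 3 The approximated problem

Let $K=\{w\in\mathcal V:w_\Omega=m_0,\ J(w)<\infty\}$ and $R(y)=A(y)+\frac12\|y\|_*^2$. For $w\in K$ and $f\in\mathcal H$ define the slope

$$S(w,f)=\sup\Big\{(f,y)-R(y)-\frac{E(w+hy)-E(w)}h\ :\ h>0,\ w+hy\in K\Big\}\ge0 .$$

Take $\tau=T/n$ and $t_k=k\tau$, and let $G^k$ be the mean of $G$ over $(t_{k-1},t_k)$. Starting from $u^0=u_0$, set $f^k=G^k-\boldsymbol\pi(u^{k-1})$ and let $u^k$ minimize

$$w\mapsto\tau R\Big(\frac{w-u^{k-1}}\tau\Big)+E(w)-(f^k,w)\qquad\text{over }K .$$

A minimizer exists by (2.1) and the direct method. Write $z^k=(u^k-u^{k-1})/\tau$ and $S^k=S(u^k,f^k)$.

**Lemma 3.1.** *For every $k\geq 1$,*

$$R(z^k)+S^k+\frac{E(u^k)-E(u^{k-1})}\tau+\frac\tau2[z^k]^2\le(f^k,z^k). \tag{3.1}$$

*Proof.* Let $u^k+hy\in K$ and $R(y)<\infty$. For small $s>0$, compare $u^k$ with

$$u^k+s\tau(y-z^k)=\Big(1-s-\frac{s\tau}h\Big)u^k+su^{k-1}+\frac{s\tau}h(u^k+hy).$$

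Use the convexity of $R$ and $J$, divide by $s\tau$, and let $s\searrow0$. This gives

$$0\le R(y)-R(z^k)+\frac{J(u^{k-1})-J(u^k)}\tau+\frac{J(u^k+hy)-J(u^k)}h+a(u^k,y-z^k)-(f^k,y-z^k).$$

Now $2h\,a(u^k,y)\le[u^k+hy]^2-[u^k]^2$ and $2\tau a(u^k,z^k)=[u^k]^2-[u^{k-1}]^2+\tau^2[z^k]^2$. Substituting and taking the supremum over $y$ and $h$ yields (3.1). ∎

The next lemma takes the place of all growth conditions.

**Lemma 3.2.** *Let $w_k,w\in K$ with $\sup_kE(w_k)<\infty$, and let $w_k\to w$ and $f_k\to f$ in $\mathcal H$. Then $S(w,f)\le\liminf S(w_k,f_k)$.*

*Proof.* We may assume that $w_k\to w$ almost everywhere and weakly in $\mathcal V$. Difference quotients of $E$ decrease as $h\searrow0$. So it suffices to consider $y\ne0$ and $h>0$ with $A(y)<\infty$ and $\bar w:=w+2hy\in K$.

Let $y_k\in\mathcal V$ be the pointwise median of $0$, $y$ and $(\bar w-w_k)/h$. Then $y_k$ lies between $0$ and $y$, and $w_k+hy_k$ lies between $w_k$ and $\bar w$. Since $(\bar w-w_k)/h\to2y$, almost every point belongs to only finitely many of the sets $O_k=\{y_k\ne y\}$.

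Let $e(\cdot)$ be the density of $E$ with respect to $\mathfrak m$, and let $X^\pm=\{\pm y>0\}$. We claim that

$$\limsup_k\int_{X^\pm}\big(e(w_k+hy_k)-e(w_k)\big)\,d\mathfrak m\le\int_{X^\pm}\big(e(w+hy)-e(w)\big)\,d\mathfrak m. \tag{3.2}$$

On $O_k$, the function $w_k+hy_k$ equals $w_k$ or $\bar w$. Gradients agree almost everywhere on coincidence sets, so the integrand is at most $e(\bar w)$ there. Also $\int_{O_k}e(\bar w)\to0$.

On $X^\pm\setminus O_k$, the gradient part of the integrand is $h\nabla w_k\cdot\nabla y+\frac{h^2}2|\nabla y|^2$ in $\Omega$, and similarly on $\Gamma$. Its integral converges by weak convergence.

The potential part $\widehat{\boldsymbol\beta}(w_k+hy)-\widehat{\boldsymbol\beta}(w_k)$ is at most $\widehat{\boldsymbol\beta}(\bar w)$ on that set. The value $w+hy$ is the midpoint of two distinct points of the domain of $\widehat{\boldsymbol\beta}$, so it is a point of continuity. Hence the pointwise upper limit of the potential part is at most $\widehat{\boldsymbol\beta}(w+hy)-\widehat{\boldsymbol\beta}(w)$. Fatou's lemma proves (3.2).

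It remains to correct the mass. We have $\int_\Omega y_k^\pm\to\int_\Omega y^+=\int_\Omega y^->0$. So there are $\theta_k^\pm\in(0,1]$ tending to $1$ such that $\tilde y_k=\theta_k^+y_k^+-\theta_k^-y_k^-\in\mathcal V_0$. By convexity,

$$e(w_k+h\tilde y_k)-e(w_k)\le\theta_k^\pm\big(e(w_k+hy_k)-e(w_k)\big)\quad\text{on }X^\pm,$$

while the left side vanishes on $\{y=0\}$. Therefore

$$\limsup_k\big(E(w_k+h\tilde y_k)-E(w_k)\big)\le E(w+hy)-E(w).$$

Moreover $A(\tilde y_k)\le A(y)$ and $\tilde y_k\to y$ in $\mathcal H$. Using $\tilde y_k$ in the definition of $S(w_k,f_k)$ concludes the proof. ∎

## 4 The first existence result

We prove Theorem 2.2. Constants are independent of $\tau$, which is taken small.

### 4.1 The first estimate

Let $P(w)=\int\big(\int_0^w\boldsymbol\pi\big)d\mathfrak m$ and $W_j=\sum_{k\le j}\tau(G^k,z^k)$. By (2.1),

$$-\tau(\boldsymbol\pi(u^{k-1}),z^k)\le P(u^{k-1})-P(u^k)+\frac{\tau^2}4[z^k]^2+C\tau^2R(z^k).$$

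Summing (3.1), we obtain

$$E(u^j)+P(u^j)+\sum_{k\le j}\tau\Big((1-C\tau)R(z^k)+S^k+\frac\tau4[z^k]^2\Big)\le E(u_0)+P(u_0)+W_j. \tag{4.1}$$

Again by (2.1), $|P(u^j)|\le\frac14E(u^j)+C+C\|u^j-u_0\|_*^2$. The last term satisfies

$$C\|u^j-u_0\|_*^2\le2C\sum_{k\le j}\tau\|z^k\|_*\|u^k-u_0\|_*\le\frac14\sum_{k\le j}\tau R(z^k)+C'\sum_{k\le j}\tau\big(1+E(u^k)\big).$$

Under (H1), $W_j\le\frac14\sum_{k\le j}\tau R(z^k)+C$. Under (H2), summation by parts gives

$$W_j=\langle G^j,u^j\rangle-\langle G^1,u_0\rangle-\sum_{k<j}\langle G^{k+1}-G^k,u^k\rangle\le\frac14E(u^j)+C+C\sum_{k<j}\tau E(u^k). \tag{4.2}$$

In both cases the discrete Gronwall lemma yields

$$\max_kE(u^k)+\sum_k\tau\big(R(z^k)+S^k+\tau[z^k]^2\big)\le C. \tag{4.3}$$

### 4.2 The second estimate

Assume (H2). Choose $y=z^{k+1}$ and $h=\tau$ in the definition of $S^k$, and combine with (3.1) at step $k+1$. By (2.1),

$$S^{k+1}-S^k+\frac\tau2[z^{k+1}]^2\le(f^{k+1}-f^k,z^{k+1})\le\frac\tau8\big([z^k]^2+[z^{k+1}]^2\big)+C\tau b_k,$$

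where $b_k=\|(G^{k+1}-G^k)/\tau\|_{\mathcal V^*}^2+\|z^k\|_*^2+\|z^{k+1}\|_*^2$. Note that $\sum\tau b_k\le C$. Multiply by $t_k=t_{k-1}+\tau$ and sum. The additional terms $\tau S^k$ and $\tau^2[z^k]^2$ are controlled by (4.3), so

$$\max_kt_kS^{k+1}+\sum_k\tau t_k[z^{k+1}]^2\le C. \tag{4.4}$$

### 4.3 The passage to the limit

By (4.3), the piecewise affine interpolants are bounded in $L^\infty(0,T;\mathcal V)\cap H^1(0,T;V^*)$. By (2.1) and Ascoli's theorem, a subsequence converges to some $u$ in $C([0,T];\mathcal H)$, and weakly in $\mathcal V$ at each time. The piecewise constant interpolants have the same limit.

The discrete rates converge weakly to $z=\partial_tu$ in $L^2(s,T;\mathcal H)$. This holds for $s=0$ under (H1), and for every $s>0$ under (H2), by (4.4). We may also assume that the step functions built from $f^k$ converge in $\mathcal H$, at almost every time, to $f:=G-\boldsymbol\pi(u)$.

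If $t\in(t_{j-1},t_j]$, then $W_j\to W(t)$. In the cases (H1) and (H2) respectively (see (4.2)), the limit is

$$W(t)=\int_0^t(G,z),\qquad W(t)=\langle G(t),u(t)\rangle-\langle G(0),u_0\rangle-\int_0^t\langle\partial_tG,u\rangle. \tag{4.5}$$

In both cases $W$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$, with $W'=(G,z)$.

Put $S(t)=S(u(t),f(t))$, which is measurable by Lemma 3.2. That lemma, Fatou's lemma and (4.1) show that

$$\Theta(t):=E(u(t))+P(u(t))-W(t)+\int_0^t\big(R(z)+S\big)\le\Theta(0)\qquad\forall t\in[0,T].$$

Under (H2), (4.4) also gives $tS\in L^\infty(0,T)$ and $t^{1/2}z\in L^2(0,T;\mathcal V)$.

### 4.4 The energy identity

Let $0<t<t'$ with $S(t)<\infty$. In the definition of $S(t)$ choose $h=t'-t$ and $y=y_h$. Jensen's inequality gives

$$\Theta(t')-\Theta(t)\ge\int_t^{t'}\Big(\big(f(t)-f(r),z(r)\big)+S(r)-S(t)\Big)dr. \tag{4.6}$$

Divide by $h$ and integrate in $t$ against a nonnegative test function. The right side tends to $0$ as $h\searrow0$, by continuity of translations in $L^2$ and $L^1$. Hence $\Theta'\ge0$ in the sense of distributions. Since $\Theta$ is lower semicontinuous at $0$ and $\Theta\le\Theta(0)$, we get $\Theta=\Theta(0)$ almost everywhere.

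Now fix any $t'\in(0,T]$. As $S+\|f\|^2$ is integrable, there are times $t\nearrow t'$ with $\Theta(t)=\Theta(0)$ and $(t'-t)(S(t)+\|f(t)\|^2)\to0$. Then (4.6) gives $\Theta(t')\ge\Theta(0)$. So $\Theta$ is constant.

It follows that $E(u)$ has the regularity required in Definition 2.1, and that

$$R(z)+\dot E-(f,z)=-S\qquad\text{a.e. in }(0,T). \tag{4.7}$$

Both $[u]^2$ and $J(u)$ are lower semicontinuous in time, so both are continuous. Thus $u\in C([0,T];\mathcal V)$.

Finally, fix $t$ satisfying (2.3) and (4.7), and $y\in\mathcal V_0$ with $A(y)<\infty$ and $E'(u;y)<\infty$. Use the direction $(1-s)y_h+sy$ in the definition of $S(t)$ and let $h\searrow0$. By convexity,

$$-S\le(1-s)\big(A(z)+\dot E-(f,z)\big)+s\big(A(y)+E'(u;y)-(f,y)\big)+\tfrac12\|z+s(y-z)\|_*^2 .$$

Subtract (4.7), divide by $s$ and let $s\searrow0$. The result is (2.2). Since $\kappa=S-\frac12\|z\|_*^2\le S$, Theorem 2.2 is proved. ∎

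## 5 The second existence result

In this section $u$ is any variational solution, and (2.4) holds. Note that $\kappa\in L^1(0,T)$. Indeed, $\kappa\ge0$, and

$$(F_0,z)=(W-P(u))'-\|z\|_*^2$$

with $W$ as in (4.5), so $\int_s^T\kappa$ stays bounded as $s\searrow0$.

### 5.1 The mean of the chemical potential

**Lemma 5.1.** *Let $0\in\operatorname{Int}(D(\alpha)\cap D(\alpha_\Gamma))$. At every regular time there is $c\in\mathbb R$, with $|c|\le C(1+\kappa+\|F_0\|)$, such that $F:=F_0+c1_\Omega$ satisfies*

$$\kappa+A(y)+E'(u;y)-(F,y)\ge0\qquad\forall y\in\mathcal V\text{ with }A(y)<\infty. \tag{5.1}$$

*Proof.* Let $\Phi(\sigma)$ be the infimum of $\kappa+A(y)+E'(u;y)-(F_0,y)$ over those $y\in\mathcal V$ with $A(y)<\infty$ and $\int_\Omega y=\sigma$. Then $\Phi$ is convex, and $0\le\Phi(0)\le\kappa$ by (2.2).

Choose $m_-<m_0<m_+$ in $D(\beta)\cap D(\beta_\Gamma)$. Since $u$ is bounded in $H$, there are $k$ and $\sigma_1>0$, independent of time, with $\pm\int_\Omega T_k(m_\pm-u)\ge\sigma_1$. Fix $\delta>0$ with $\pm\delta k\in D(\alpha)\cap D(\alpha_\Gamma)$, and let $y_\pm=\delta T_k(m_\pm-u)$. Then $A(y_\pm)\le C$.

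The function $u+T_k(m_\pm-u)$ is a $1$-Lipschitz function of $u$ and lies between $u$ and $m_\pm$. Hence $E'(u;y_\pm)\le\delta J(m_\pm)$. So $\Phi\le C(1+\kappa+\|F_0\|)$ at two points $\sigma_\pm$ with $\pm\sigma_\pm\ge\delta\sigma_1$. Therefore $\Phi$ has a subgradient $c$ at $0$, and $c$ has the required properties. ∎

### 5.2 The viscous terms

Assume $D(\alpha)=D(\alpha_\Gamma)=\mathbb R$ and fix a regular time. The functional $A$ is finite and continuous on $\mathcal L^\infty$. By (5.1), the open convex set $\{(y,r)\in\mathcal L^\infty\times\mathbb R:r>A(y)+\kappa\}$ does not meet the convex cone $\{(y,r):y\in\mathcal Y,\ r\le(F,y)-E'(u;y)\}$. The Hahn–Banach theorem provides $\ell\in(\mathcal L^\infty)^*$ such that

$$\ell(y)\le A(y)+\kappa\quad\forall y\in\mathcal L^\infty,\qquad(F,y)-\ell(y)\le E'(u;y)\quad\forall y\in\mathcal Y. \tag{5.2}$$

Taking $y=\pm k1_O$ gives $|\ell(1_O)|\le(C_k\mathfrak m(O)+\kappa)/k$ for every measurable $O$ and every $k$. Thus $\ell(1_O)\to0$ as $\mathfrak m(O)\to0$. By the Radon–Nikodym theorem, $\ell$ is represented by some $\boldsymbol\eta\in\mathcal L^1$, and $\|\boldsymbol\eta\|_{\mathcal L^1}\le C+\kappa$.

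Maximizing $\boldsymbol\eta y-\widehat{\boldsymbol\alpha}(y)$ pointwise over $|y|\le k$, and letting $k\to\infty$, we find $\int\widehat{\boldsymbol\alpha}^*(\boldsymbol\eta)\,d\mathfrak m\le\kappa$, where $^*$ denotes convex conjugation. With $y=T_ky_h$ in (5.2), it follows that

$$\int\big(\widehat{\boldsymbol\alpha}(y)+\widehat{\boldsymbol\alpha}^*(\boldsymbol\eta)-\boldsymbol\eta y\big)d\mathfrak m\le A(y_h)+\kappa-(F,y)+\frac{E(u+hy)-E(u)}h .$$

The integrand is nonnegative. As $k\to\infty$, the last quotient tends to $\dot E_h$ by dominated convergence, because $u+hy$ lies between $u(t)$ and $u(t+h)$. Let $k\to\infty$ and then $h\searrow0$. Fatou's lemma and (2.3) give

$$\int\big(\widehat{\boldsymbol\alpha}(z)+\widehat{\boldsymbol\alpha}^*(\boldsymbol\eta)-\boldsymbol\eta z\big)d\mathfrak m\le A(z)+\kappa-(F,z)+\dot E=0 .$$

Hence $\boldsymbol\eta\in\boldsymbol\alpha(z)$ almost everywhere.

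### 5.3 The potentials

**Lemma 5.2.** *Let $M$ be $\Omega$ or $\Gamma$, and let $\mathcal T$ be the space of compactly supported functions in $H^1(M)\cap L^\infty(M)$. Let $j:\mathbb R\to[0,+\infty]$ be convex and lower semicontinuous, and suppose that the interior $I$ of its domain is nonempty. Let $w\in H^1(M)$ and $j(w),\zeta\in L^1(M)$. Suppose that*

$$\Lambda(y):=\int_M(\zeta y-\nabla w\cdot\nabla y)\le\int_M\big(j(w+y)-j(w)\big)\qquad\forall y\in\mathcal T .$$

*Then $\Lambda$ is represented on $\mathcal T$ by a function $\xi\in L^1_{loc}(M)$, and $\xi\in\partial j(w)$ almost everywhere.*

*Proof.* After subtracting an affine function, we may assume that $j$ has a minimum at some $r_0\in I$. Choose $r_0<r_1<r_2<\dots$ tending to $r_\infty:=\sup I$.

Let $\varphi\in C_c^\infty(M)$, and let $\theta$ be bounded and Lipschitz. Testing with small multiples of $\pm\varphi\theta(w)$ gives two facts.

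1. If $\theta$ has compact support in $I$, then $|\Lambda(\varphi\theta(w))|\le C_\theta\int|\varphi|$.
2. If $\varphi,\theta\ge0$ and $\theta=0$ on $(-\infty,r_1]$, then $\Lambda(\varphi\theta(w))\ge0$.

Let $p_k$ be $0$ up to $r_k$, $1$ from $r_{k+1}$ on, and affine in between. Put $\Lambda_k(\varphi)=\Lambda(\varphi p_k(w))$. By the two facts, $\Lambda_k-\Lambda_{k+1}$ is represented by a nonnegative bounded function. For $\varphi\ge0$,

$$0\le\Lambda_k(\varphi)\le\int_Mp_k(w)\,(\zeta\varphi-\nabla w\cdot\nabla\varphi)\longrightarrow\int_{\{w=r_\infty\}}\zeta\varphi,$$

since $\nabla w=0$ almost everywhere on a level set. So $\sum_k(\Lambda_k-\Lambda_{k+1})$ converges in $L^1_{loc}$, and $\lim_k\Lambda_k$ is a measure between $0$ and $|\zeta|$. Hence $\Lambda_1\in L^1_{loc}$.

The lower end of $I$ is treated in the same way, and the remaining middle part is covered by fact 1. Thus $\Lambda=\xi\in L^1_{loc}$ on smooth functions, and then on $\mathcal T$ by bounded approximation.

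Now take $y=\varphi T_1(s-w)$, with $0\le\varphi\le1$ and $s\in I$ rational. Convexity and the arbitrariness of $\varphi$ give

$$\xi\,T_1(s-w)\le j(w+T_1(s-w))-j(w)\quad\text{a.e.}$$

So the subgradient inequality holds for a dense set of points of $I$ near $w$. By convexity, $\xi\in\partial j(w)$. ∎

**Lemma 5.3.** *Let $u\in K$ have trace $v$. Let $\boldsymbol\zeta=(\zeta,\zeta_\Gamma)\in\mathcal L^1$ satisfy $(\boldsymbol\zeta,y)\le E'(u;y)$ for all $y\in\mathcal Y$. Then there is $\boldsymbol\xi=(\xi,\xi_\Gamma)\in\mathcal L^1$, with $\xi\in\beta(u)$ and $\xi_\Gamma\in\widetilde\beta_\Gamma(v)$, such that*

$$a(u,y)+(\boldsymbol\xi,y)=(\boldsymbol\zeta,y)\qquad\forall y\in\mathcal Y .$$

*Moreover, $\|\boldsymbol\xi\|_{\mathcal L^1}+\|\partial_{\bf n}u\|_{L^1(\Gamma)}\le C(1+\|\boldsymbol\zeta\|_{\mathcal L^1}+\|u\|_{\mathcal V})$.*

*Proof.* By convexity, the hypothesis implies

$$\Lambda(y):=(\boldsymbol\zeta,y)-a(u,y)\le J(u+y)-J(u)\qquad\forall y\in\mathcal Y. \tag{5.3}$$

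*The bulk.* Lemma 5.2 gives $\xi\in L^1_{loc}(\Omega)$ with $\xi\in\beta(u)$ and $-\Delta u+\xi=\zeta$. Choose $\delta>0$ with $m_0\pm\delta\in\operatorname{Int}(D(\beta)\cap D(\beta_\Gamma))$, and set $q=T_\delta(u-m_0)/\delta$. Then $\xi q\ge|\xi|-C$ and $\Lambda(q)\le\|\boldsymbol\zeta\|_{\mathcal L^1}$.

For $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, the function $u-\delta(1-\varphi)q$ lies between $u$ and $m_0$. So (5.3) gives $\Lambda((1-\varphi)q)\ge-J(m_0)/\delta$. Hence $\int_\Omega\varphi\xi q\le\|\boldsymbol\zeta\|_{\mathcal L^1}+C$. Letting $\varphi\nearrow1$ bounds $\xi$ in $L^1(\Omega)$.

*The normal derivative.* Let $\rho=\zeta-\xi$, and denote harmonic extensions by a bar. The Dirichlet-to-Neumann map is bounded from $H^1(\Gamma)$ to $L^2(\Gamma)$. Integrating $\rho$ against the Poisson kernel gives $\rho^*\in L^1(\Gamma)$ with $\|\rho^*\|_{L^1}\le\|\rho\|_{L^1}$ and $\int_\Omega\rho\bar\psi=\int_\Gamma\rho^*\psi$ for all bounded $\psi$. If $y\in\mathcal Y$ has trace $\psi$, then $y-\bar\psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$, and so

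$$\int_\Omega\nabla u\cdot\nabla y=\int_\Omega\rho\,(y-\bar\psi)+\int_\Omega\nabla\bar v\cdot\nabla\bar\psi=\int_\Omega\rho y+\int_\Gamma(\partial_{\bf n}\bar v-\rho^*)\psi .$$

Thus $\partial_{\bf n}u=\partial_{\bf n}\bar v-\rho^*\in L^1(\Gamma)$, with the stated bound. Furthermore,

$$\Lambda(y)=\int_\Omega\xi y+\Lambda_\Gamma(\psi),\qquad\Lambda_\Gamma(\psi):=\int_\Gamma\big((\zeta_\Gamma-\partial_{\bf n}u)\psi-\varepsilon\nabla_\Gamma v\cdot\nabla_\Gamma\psi\big).$$

*The boundary.* Let $j=\widehat\beta_\Gamma+\mathcal I_{\overline{D(\beta)}}$. Traces commute with truncations, so $j(v)\in L^1(\Gamma)$. Take $\psi\in H^1(\Gamma)\cap L^\infty(\Gamma)$ with $j(v+\psi)\in L^1(\Gamma)$.

Let $I_k$ be compact intervals increasing to $\operatorname{Int}D(\beta)$. Let $w_k$ be the pointwise projection of $u+\bar\psi$ onto the convex hull of $I_k\cup\{u\}$. Then $w_k-u\in\mathcal Y$ and $\widehat\beta(w_k)\le\widehat\beta(u)+C_k$. Call $\psi_k$ the trace of $w_k-u$.

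Use $y=\chi(w_k-u)$ in (5.3), where $0\le\chi\le1$ is smooth, equals $1$ on $\Gamma$, and is supported in a shrinking neighbourhood of $\Gamma$. The bulk terms disappear in the limit, leaving

$$\Lambda_\Gamma(\psi_k)\le\int_\Gamma\big(\widehat\beta_\Gamma(v+\psi_k)-\widehat\beta_\Gamma(v)\big).$$

The functions $\psi_k$ lie between $0$ and $\psi$, are bounded in $H^1(\Gamma)$, and tend to $\psi$ almost everywhere. Hence $\Lambda_\Gamma(\psi)\le\int_\Gamma(j(v+\psi)-j(v))$.

Lemma 5.2, applied after division by $\varepsilon$, provides $\xi_\Gamma\in\widetilde\beta_\Gamma(v)$ representing $\Lambda_\Gamma$. Its bound follows from $(\boldsymbol\xi,q)=\Lambda(q)\le\|\boldsymbol\zeta\|_{\mathcal L^1}$ and $\boldsymbol\xi q\ge|\boldsymbol\xi|-C$. ∎

### 5.4 Conclusion

By (5.2), Lemma 5.3 applies with $\boldsymbol\zeta=F-\boldsymbol\eta$. So at each regular time there is a triple $(c,\boldsymbol\eta,\boldsymbol\xi)$ satisfying the four inclusions and

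$$a(u,y)+(\boldsymbol\eta+\boldsymbol\xi,y)=(F_0,y)+c\int_\Omega y\quad\forall y\in\mathcal Y,$$

$$|c|+\|\boldsymbol\eta\|_{\mathcal L^1}+\|\boldsymbol\xi\|_{\mathcal L^1}\le C(1+\kappa+\|F_0\|).$$

These conditions are closed with respect to $(u,z,F_0,\kappa)\in\mathcal V\times\mathcal H^2\times\mathbb R$ and $(c,\boldsymbol\eta,\boldsymbol\xi)\in\mathbb R\times(\mathcal L^1)^2$. A multifunction from a complete finite measure space to a Polish space has a measurable selection if its graph is measurable and its values are nonempty [8, Theorem III.22]. Hence the triple can be chosen measurably in time, and it is integrable by the bound above.

Setting $\mu=c-\mathcal Nz$ proves Theorem 2.3. The integrability of $\Delta u$ and $\Delta_\Gamma v$ follows from the equations. ∎

## 6 The uniqueness result

Assume the hypotheses of Theorem 2.4, and let $a_0>0$ be a monotonicity constant for $\alpha$ and $\alpha_\Gamma$. Then

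$$2A\Big(\frac{y+y'}2\Big)\le A(y)+A(y')-\frac{a_0}4\|y-y'\|^2. \tag{6.1}$$

Let $u$ be any variational solution. Taking $y=y_h/2$ in (2.2) and using (6.1) and (2.3) gives $a_0\|z\|^2\le4\kappa$. In particular $z\in L^2(0,T;\mathcal H)$, and $E(u)$ is absolutely continuous on $[0,T]$.

The functions $u$ and $G$ are bounded, and $\|\mathcal Nz\|_{L^\infty}\le C\|z\|$ because $N\le3$. So the function $F$ of Lemma 5.1 satisfies

$$|F|\le k(t):=C(1+\kappa(t)),\qquad k\in L^1(0,T).$$

### 6.1 The separation property

**Lemma 6.1.** *Let $\rho\in I$ and $b=\min\{\beta(\rho),\beta_\Gamma(\rho)\}$. If $u(s)\le\rho$, then*

$$u(t)\le\rho+\frac3{a_0}\int_s^t(k+1-b)^+\qquad\forall t>s .$$

*The symmetric lower bound also holds.*

*Proof.* Put $r=(k+1-b)^+/a_0$ and $\gamma_h=\kappa+A(y_h)+\dot E_h-(F_0,y_h)$. By (2.2), $\gamma_h\ge0$. By Jensen's inequality and the definition of $\kappa$, $\int_s^{t-h}\gamma_h\to0$ as $h\searrow0$.

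For $\sigma\in(s,s+h)$ consider the grid $s_j=\sigma+jh$, $0\le j\le n$, where $s_n$ is the last point not exceeding $t$. The average over $\sigma$ of $\sum_{j<n}h\phi(s_j)$ is $\int_s^{t-h}\phi$. By Chebyshev's inequality, we can choose $\sigma$ so that $s_0,\dots,s_{n-1}$ are regular and

$$\sum_{j<n}h\gamma_h(s_j)\le3\int_s^{t-h}\gamma_h,\qquad\sum_{j<n}hr(s_j)\le3\int_s^tr .$$

Write $U_j=u(s_j)$, $\rho_0=\rho$ and $\rho_{j+1}=\rho_j+hr(s_j)$. Introduce the running maxima

$$M_0=(U_0-\rho)^+,\qquad M_{j+1}=\max\{M_j,\,U_{j+1}-\rho_{j+1}\},\qquad D_j=M_{j+1}-M_j\ge0,$$

and the competitors $w_j=U_{j+1}-D_j=\min\{U_{j+1},\rho_{j+1}+M_j\}$. Using $y=(w_j-U_j)/h=y_h-D_j/h$ in (5.1) at time $s_j$ gives

$$0\le h\gamma_h(s_j)+h\big(A(y)-A(y_h)\big)+E(w_j)-E(U_{j+1})+(F,D_j).$$

On $\{D_j>0\}$ we have $w_j\ge\rho$, and $y\ge r(s_j)$ because $M_j\ge U_j-\rho_j$. Therefore

$$h\big(A(y)-A(y_h)\big)\le-a_0r(s_j)(1,D_j),\qquad J(w_j)-J(U_{j+1})\le-b\,(1,D_j).$$

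Apply the identity $[\min\{\phi,\psi\}]^2+[\max\{\phi,\psi\}]^2=[\phi]^2+[\psi]^2$ to $U_{j+1}$ and $\rho_{j+1}+M_j$. It gives

$$[w_j]^2-[U_{j+1}]^2=[M_j]^2-[M_{j+1}]^2 .$$

Since $a_0r+b-k\ge1$, summation over $j$ yields

$$\int(u(s_n)-\rho_n)^+d\mathfrak m\le(1,M_n)\le(1,M_0)+\tfrac12[M_0]^2+\sum_{j<n}h\gamma_h(s_j).$$

As $h\searrow0$, we have $M_0\to0$ and $u(s_n)\to u(t)$ in $\mathcal V$, by continuity of $u$. Since $\rho_n\le\rho+3\int_s^tr$, the lemma follows. ∎

Call a solution *separated* on a time interval if its values there lie in a compact subset of $I$. By Lemma 6.1, any solution that is separated at one time remains so for a short time afterwards.

Let $u_1$ be the solution given by Theorem 2.2 under (H2). It is separated on some interval $[0,s]$ with $s>0$, and its function $k$ is bounded on $[s,T]$. By maximality, $\beta$ and $\beta_\Gamma$ diverge at the ends of $I$. We may thus apply Lemma 6.1 on $[s,T]$ with $b\ge\sup k+1$, and likewise from below. So $u_1$ is separated on $[0,T]$.

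### 6.2 Comparison of two solutions

Let $u_2$ be another variational solution, and let $s$ be the largest time up to which $u_1=u_2$. Suppose $s<T$. Then both solutions are separated on some interval $[s,s']$.

Set $\Psi_i=F_{0,i}-\boldsymbol\beta(u_i)$. On $[s,s']$, for bounded $y\in\mathcal V_0$, inequality (2.2) reads

$$A(z_i)+\frac12\frac d{dt}[u_i]^2-(\Psi_i,z_i)\le A(y)+a(u_i,y)-(\Psi_i,y).$$

In both inequalities choose $y=(y_{h,1}+y_{h,2})/2$, and add them. With $U=u_1+u_2$ we have $4h\,a(U,y)\le[U(t+h)]^2-[U(t)]^2$. Integrate in time, use (6.1) and Jensen's inequality, and let $h\searrow0$. For $d=u_1-u_2$ this gives

$$\frac14[d(t)]^2+\frac{a_0}4\int_s^t\|\partial_td\|^2\le\frac12\int_s^t(\Psi_1-\Psi_2,\partial_td)\le C\int_s^t\|d\|\,\|\partial_td\| .$$

In the last step we dropped the term $-\|\partial_td\|_*^2$ and used the local Lipschitz continuity of $\boldsymbol\beta+\boldsymbol\pi$. By (2.1) and Gronwall's lemma, $d=0$ on $[s,s']$. This contradicts the choice of $s$, and Theorem 2.4 is proved. ∎

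## 7 The counterexamples

### 7.1 Non-uniqueness

One solution will rest against the obstacles. The other will leave them through infinitely many cycles that accumulate at $t_*=T/2$. In each cycle a small perturbation is first reshaped at constant mass and then gains mass by diffusion.

Fix disjoint balls $B^\pm\Subset\Omega$ with centres $x^\pm$. Take $U\in C_c^\infty(\Omega)$ with $U_\Omega=0$, $|U|\le1$ and $U=\pm1$ on $B^\pm$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Let $\chi\in C_c^\infty(0,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[\frac13,\frac23]$. Write $\operatorname{sgn}$ for the sign function with $\operatorname{sgn}0=0$.

All order parameters below vanish near $\Gamma$. So (1.2) holds with $g_\Gamma=\eta_\Gamma=\xi_\Gamma=0$.

*The common part.* On $[0,t_*]$ both solutions are given by

$$u=\theta(t/t_*)U,\qquad\mu=-\mathcal N\partial_tu,\qquad\eta=\partial_tu+\chi(t/t_*)\operatorname{sgn}U,\qquad\xi=0,$$

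and $g$ is defined by (1.1). Just before $t_*$ we have $g=-\Delta U+\pi(U)$.

*The perturbation.* Choose nonnegative $\varphi,\psi\in C_c^\infty(B_1(0))$ of integral $1$, with $\Delta\varphi\ge2\delta>0$ on $\operatorname{supp}\psi$. Choose $\lambda>0$ with $\lambda|\Delta\psi|\le\delta$. Put $r_k=k^{-4}$ and

$$\varphi_k^\pm(x)=r_k^{-N}\varphi\Big(\frac{x-x^\pm}{r_k}\Big),\qquad\psi_k^\pm(x)=r_k^{-N}\psi\Big(\frac{x-x^\pm}{r_k}\Big),$$

$$P_k^\pm=(1+\lambda)^{-k}\varphi_k^\pm,\qquad Q_k^\pm=(1+\lambda)^{-k}(\varphi_k^\pm+\lambda\psi_k^\pm).$$

Note that $\int Q_{k+1}^\pm=\int P_k^\pm$.

For $k\ge k_0$, with $k_0$ large, divide $[t_*+\frac1{k+1},t_*+\frac1k]$ into three equal intervals, of length $\tau_k$. During them, $d$ passes through the following states, all of zero mean:

$$Q_{k+1}^+-Q_{k+1}^-\ \longrightarrow\ P_k^+-Q_{k+1}^-\ \longrightarrow\ P_k^+-P_k^-\ \longrightarrow\ Q_k^+-Q_k^- .$$

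On an interval $[t',t'+\tau_k]$ leading from $d'$ to $d''$, we set

$$d=d'+\theta\Big(\frac{t-t'}{\tau_k}\Big)(d''-d'),\qquad s=\chi\Big(\frac{t-t'}{\tau_k}\Big)\operatorname{sgn}(d''-d').$$

Up to $t_*$ put $d=s=0$. After $t_*+1/k_0$ keep $d$ constant and put $s=0$. Then $s\in\operatorname{sign}(\partial_td)$ everywhere.

During the $k$-th cycle, each derivative of $d$ is bounded by a power of $k$ times $(1+\lambda)^{-k}$. Hence $d\in C^\infty(\overline Q)$. Also $s\in H^1(0,T;H)$, because $\sum_kr_k^N/\tau_k<\infty$. For large $k_0$, the function $d$ is supported in $B^+\cup B^-$, and $0\le\pm d\le1$ on $B^\pm$.

*The moving solution.* For $t\geq t_*$ define

$$u_2=U-d,\qquad\mu_2=\mathcal N\partial_td,\qquad\eta_2=-\partial_td-s,\qquad\xi_2=0,$$

$$g=\eta_2-\Delta u_2+\pi(u_2)-\mu_2 .$$

Then $u_2$ solves (1.1), and $g\in L^\infty(Q)\cap H^1(0,T;H)$.

*The resting solution.* We claim that $u_1=U$, with a spatially constant chemical potential $\mu_1=c(t)$, solves (1.1) for $t\geq t_*$ with the same $g$. This requires

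$$\eta_1+\xi_1=c-s+\omega,\qquad\omega:=\Delta d-\partial_td-\mathcal N\partial_td+\pi(U-d)-\pi(U).$$

We may choose $\eta_1$ freely in $[-1,1]$, and $\xi_1$ freely with $\pm\xi_1\ge0$ on $B^\pm$ and $\xi_1=0$ elsewhere. So it suffices to check that

$$c-s+\omega\ge-1\ \text{ outside }B^-,\qquad c-s+\omega\le1\ \text{ outside }B^+. \tag{7.1}$$

For large $k_0$ we have $|\omega|\le\frac12$.

- In the first interval of a cycle, take $c=\frac12$. Then $0\le c+\omega\le1$, and $s=0$ outside $B^+$. So (7.1) holds.
- In the second interval, take $c=-\frac12$ and argue symmetrically.
- In the third interval, take $c=0$. We need only consider the sets $\{\psi_k^\pm>0\}$, since $s=0$ elsewhere. On these sets,
$$\pm\Delta d\ge\delta(1+\lambda)^{-k}r_k^{-N-2},\qquad|\omega-\Delta d|\le C(1+\lambda)^{-k}r_k^{-N}\tau_k^{-1}.$$
As $r_k^{-2}=k^8$ and $\tau_k^{-1}=3k(k+1)$, we get $\pm\omega\ge0$ there for large $k_0$. This gives (7.1).
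- After the last cycle, $s=0$ and we take $c=0$.

Thus $u_1\ne u_2$ are both solutions, which proves Theorem 2.5(a). ∎

### 7.2 A singular viscous term

Let $\varphi\in C_c^\infty(\Omega)$ satisfy $\varphi_\Omega=0$, $|\varphi|\le1$, and $\varphi=1$ on a ball. Let $\mathbb S$ be a sphere inside that ball. Define $u_0$ as $\operatorname{dist}(\cdot,\mathbb S)$ times a smooth cutoff that is supported near $\mathbb S$ and equals $1$ on a neighbourhood of it. If the support is thin enough, then $|u_0|\le\frac14$ and

$$\Delta u_0=\omega_0+2\sigma_{\mathbb S},$$

where $\omega_0$ is bounded and $\sigma_{\mathbb S}$ is surface measure on $\mathbb S$. Set

$$u=u_0+t\varphi,\qquad g=\varphi+\mathcal N\varphi-\omega_0-t\Delta\varphi+\beta(u),\qquad g_\Gamma=0 .$$

Since $|u|\le\frac12$, these data satisfy the hypotheses of Theorem 2.4. For every $y\in\mathcal V_0$,

$$E'(u;y)-(F_0,y)\ge a(u,y)+(\boldsymbol\beta(u)-F_0,y)=-\int_\Omega\varphi y-2\int_{\mathbb S}y .$$

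For $y=\varphi$, the right side equals $\dot E-(F_0,z)$. Hence (2.2) follows from

$$A(\varphi)-\int_\Omega\varphi^2-2|\mathbb S|\le A(y)-\int_\Omega\varphi y-2\int_{\mathbb S}y .$$

This inequality holds because $A(\varphi)=\frac12\int_\Omega\varphi^2$, because $A(y)\ge\frac12\int_\Omega y^2$, and because $A(y)<\infty$ forces $y\le1$ on $\mathbb S$.

So $u$ is the unique variational solution, and $\Delta u(t)$ has the singular part $2\sigma_{\mathbb S}$ for every $t$. This proves Theorem 2.5(b). ∎
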